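\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[centertableaux]{ytableau}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\DES}{DES}
\DeclareMathOperator{\stat}{des^+}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\BST}{\mathrm{BST}}
\numberwithin{equation}{section}

\title[Descents for BST by row operations]{A short proof of the descent refinement of the Murnaghan--Nakayama rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the generating polynomial for the major index and the number of descents of the standard Young tableaux of a shape with empty $k$-core. Pfannerer showed that at a primitive $k$-th root of unity it becomes, up to sign, the generating polynomial of a descent statistic on border strip tableaux.

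We give a short, self-contained proof, based on one sequence of elementary row operations on the Jacobi--Trudi matrix. It does not use the $k$-quotient, the hook-content formula, or any earlier evaluation of Schur functions at roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\lambda$ of $n$, write $\SYT(\lambda)$ for the set of its standard Young tableaux, drawn in English notation. The descent set $\DES(T)$ of such a tableau consists of those $i$ for which the row of $i+1$ is below the row of $i$, and $\maj(T)$ is the sum of its elements. This note is about the value of
\[
f^\lambda(q,t)\coloneqq\sum_{T\in\SYT(\lambda)}q^{\maj(T)}t^{|\DES(T)|}
\]
at a primitive $k$-th root of unity $q=\xi$, where $k\mid n$.

The case $t=1$ is classical. T.~Springer \cite{Springer} identified $f^\lambda(\xi,1)$ with a character value of the symmetric group. The Murnaghan--Nakayama rule turns this value into a signed count of border strip tableaux with strips of size $k$, and all the signs agree, see G.~James and A.~Kerber \cite[Section~2.7]{JK}. For $\lambda$ with empty $k$-core, S.~Pfannerer \cite{Pfannerer} found a statistic on these tableaux that accounts for the variable $t$. His result is Theorem~\ref{thm:main} below.

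The proof in \cite{Pfannerer}, which is the only one we are aware of, uses an identity of R.~Stanley to pass to the Schur function values $s_\lambda(1,\xi,\dots,\xi^m)$. These are factorised over the $k$-quotient of $\lambda$. That step takes the hook-content formula, a comparison of the hook lengths and contents of $\lambda$ with those of its quotient, and a theorem of V.~Reiner, D.~Stanton and D.~White \cite[Theorem~4.3]{RSW}. (N.~Kumari \cite[Theorem~2.2]{Kumari} has since obtained a more general factorisation from the bialternant formula.) The way back to border strip tableaux leads through tuples of semistandard tableaux, tuples of standard tableaux with their own notion of descent, and the Littlewood quotient map.

We also start from Stanley's identity, but we do not factorise, and we never leave the diagram of $\lambda$. Dividing a power series by $1-zx^k$ amounts to a sequence of row operations on its Jacobi--Trudi matrix. Each operation attaches one border strip, and the order of the operations says precisely that there is no descent. For strips of size $1$ this observation proves Stanley's identity. For strips of size $k$ it shows that $s_\lambda(1,\xi,\dots,\xi^m)$ counts certain labelled border strip tableaux. The theorem follows by summing geometric series. The only fact about partitions that we take for granted is that the $k$-core is well defined, which the statement already presupposes.

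Several ingredients are known, and we prove them to keep the argument complete. Section~\ref{sec:abacus} is standard abacus combinatorics \cite[Section~2.7]{JK}, and its description of descents is also used in \cite{Pfannerer}. Lemma~\ref{lem:division} is a form of the plethystic Murnaghan--Nakayama rule of J.~D\'esarm\'enien, B.~Leclerc and J.-Y.~Thibon \cite{DLT}, which has abacus proofs by M.~Wildon \cite{Wildon} and P.~Turek \cite{Turek}. Our row operations are a matrix version of ordered products of T.~Lam's ribbon Schur operators \cite{Lam}. Summing over the differences of a monotone sequence is the usual device from the theory of $P$-partitions \cite{Stanley72}, and it also underlies the last bijection in \cite{Pfannerer}. What we contribute is Proposition~\ref{prop:labelled} with its direct proof, which makes the passage through the quotient unnecessary.

Section~\ref{sec:definitions} contains the definitions and the theorem. In Section~\ref{sec:abacus} we describe border strips by beads, in Section~\ref{sec:schur} we carry out the row operations, and in Section~\ref{sec:count} we finish the proof.

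\section{Definitions and main theorem}\label{sec:definitions}

We identify a partition $\nu$ with its Young diagram and write $\ell(\nu)$ for its number of rows. A skew shape is a \emph{border strip} if it is connected and has no $2\times2$ block of cells. Its \emph{height} $\height$ is one less than its number of rows, and its \emph{tail} is the leftmost cell of its lowest row. A border strip of size $k$ and height $h$ meets exactly $k-h$ columns.

\begin{definition}
The set $\BST(\nu/\mu,k)$ of \emph{border strip tableaux} consists of the chains of partitions
\[
B=\bigl(\mu=\nu^{(0)}\subset\nu^{(1)}\subset\dots\subset\nu^{(N)}=\nu\bigr),\qquad N\ge0,
\]
in which every $B^i\coloneqq\nu^{(i)}/\nu^{(i-1)}$ is a border strip of size $k$. The \emph{sign} of $B$ is $\sgn(B)\coloneqq\prod_i(-1)^{\height(B^i)}$. The \emph{descent set} $\DES(B)$ consists of those $i$ for which the tail of $B^{i+1}$ is in a strictly lower row than the tail of $B^i$. We write $\BST_0(\nu/\mu,k)$ for the set of tableaux without descents, and we omit $\mu$ when it is empty.
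\end{definition}

For $k=1$ these are the standard Young tableaux with their usual descents, and all signs are $+1$.

If border strips of size $k$ are removed from $\nu$ until no more can be removed, the result does not depend on the choices made \cite[Section~2.7]{JK}. It is the \emph{$k$-core} of $\nu$. In particular, $\mu$ and $\nu$ have the same $k$-core whenever $\BST(\nu/\mu,k)$ is not empty.

\begin{definition}[\cite{Pfannerer}]
For $\lambda\ne\emptyset$ and $B\in\BST(\lambda,k)$, put
\[
\stat(B)\coloneqq k\cdot|\DES(B)|+\height(B^1).
\]
\end{definition}

\begin{theorem}[S.~Pfannerer \cite{Pfannerer}]\label{thm:main}
Suppose that $\lambda$ is a partition of $n\ge1$ whose $k$-core is empty, and that $\xi$ is a primitive $k$-th root of unity. Then all tableaux in $\BST(\lambda,k)$ have the same sign $\epsilon_{\lambda,k}$, and
\[
f^\lambda(\xi,t)=\epsilon_{\lambda,k}\sum_{B\in\BST(\lambda,k)}t^{\stat(B)}.
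\]
\end{theorem}

\begin{example}\label{ex:33}
Take $\lambda=33$ and $k=2$. From $f^{33}(q,t)=q^3t+(q^5+q^6+q^7)t^2+q^9t^3$ we get $f^{33}(-1,t)=-(t+t^2+t^3)$. There are three border strip tableaux, each of sign $-1$. We draw them with the entry $i$ in the cells of $B^i$.
\ytableausetup{boxsize=1.2em}
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
B&\ytableaushort{123,123}&\ytableaushort{113,223}&\ytableaushort{122,133}\\[1.2em]
\DES(B)&\emptyset&\{1\}&\{2\}\\
\height(B^1)&1&0&1\\
\stat(B)&1&2&3
\end{array}
\]
\end{example}

For the rest of the paper $n$ is fixed. All partitions have size at most $n$ and are padded with zeros so that they have $n$ parts.

\section{The abacus}\label{sec:abacus}

We represent a partition $\nu$ by $n$ \emph{beads} on the integers $\ge-n$, placing the bead of row $i$ at $\nu_i-i$. These places strictly decrease with $i$, and all of them are smaller than $n$.

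\begin{lemma}\label{lem:beads}\leavevmode
\begin{enumerate}[(i)]
\item The shape $\nu/\mu$ is a border strip of size $k$ if and only if the beads of $\nu$ arise from those of $\mu$ by moving one bead from some place $p$ to the vacant place $p+k$. This bead jumps over exactly $\height(\nu/\mu)$ others. We call $p$ the \emph{position} of the strip.
\item A border strip tableau has no descents if and only if the positions of its strips strictly increase.
\end{enumerate}
\end{lemma}

\begin{proof}
Consecutive rows of a border strip share exactly one column. Hence $\nu/\mu$ is a border strip occupying rows $a,\dots,b$ if and only if
\[
\nu_a>\mu_a,\qquad \nu_{i+1}-(i+1)=\mu_i-i\quad(a\le i<b),\qquad \nu_i=\mu_i\quad(i<a\text{ or }i>b).
\]
This says that the bead at $p=\mu_b-b$ jumps over $b-a$ beads and lands at $\nu_a-a$. Comparing the sums of the occupied places shows that it advances by $|\nu/\mu|$. This proves (i).

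Thus the bead that moves is always the one belonging to the row of the tail. After the move above, the beads of rows $1,\dots,b$ are at places greater than $p$, and the others are at places smaller than $p$. So the next strip has position greater than $p$ exactly when its tail is in one of the rows $1,\dots,b$. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:sign}
All tableaux in $\BST(\lambda,k)$ have the same sign.
\end{lemma}

\begin{proof}
Follow the individual beads along $B\in\BST(\lambda,k)$. A bead keeps its residue modulo $k$ and never jumps over a bead with the same residue. Its final place is therefore independent of $B$, and so is the permutation by which the beads are reordered. By Lemma~\ref{lem:beads}(i) this permutation is a product of $\sum_i\height(B^i)$ transpositions, so its sign is $\sgn(B)$.
\end{proof}

\section{Schur functions}\label{sec:schur}

Let $H=\sum_a h_ax^a$ be a power series over a commutative ring, with $h_0=1$ and $h_a=0$ for $a<0$. Define
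\[
D_\nu(H)\coloneqq\det\bigl(h_{\nu_i-i+j}\bigr)_{1\le i,j\le n}.
\]
For $\nu=\emptyset$ the matrix is unitriangular, so $D_\emptyset(H)=1$. Looking at the first row, we see that
\begin{equation}\label{eq:firstrow}
D_\nu(H)=0\quad\text{if $H$ is a polynomial of degree less than $\nu_1$.}
\end{equation}

\begin{lemma}\label{lem:division}
For every $k\ge1$ and every scalar $z$,
\begin{equation}\label{eq:division}
D_\nu\Bigl(\frac{H}{1-zx^k}\Bigr)=\sum_{\mu}\ \sum_{C\in\BST_0(\nu/\mu,k)}\sgn(C)\,z^{|\nu/\mu|/k}\,D_\mu(H).
\end{equation}
\end{lemma}

\begin{proof}
Let $M(H)$ be the matrix with rows $(h_{p+1},\dots,h_{p+n})$, indexed by $-n\le p<n$. By the \emph{$\nu$-minor} of a matrix of this format we mean the determinant of its rows $\nu_1-1,\dots,\nu_n-n$, in this order. The $\nu$-minor of $M(H)$ is $D_\nu(H)$.

For $p=-n,-n+1,\dots,n-k-1$ in turn, add $z$ times the current row $p$ to row $p+k$. The coefficients of $G=H/(1-zx^k)$ satisfy $g_a=h_a+zg_{a-k}$ and vanish for $a<0$, so these operations transform $M(H)$ into $M(G)$.

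Step $p$ leaves the $\nu$-minor unchanged unless $\nu$ has a bead at $p+k$ and none at $p$. In that case there is a unique border strip $\nu/\mu$ of size $k$ and position $p$, by Lemma~\ref{lem:beads}(i). The step then adds $(-1)^{\height(\nu/\mu)}z$ times the current $\mu$-minor to the $\nu$-minor, where the sign comes from sorting the rows.

By induction on $p$, the $\nu$-minor after step $p$ is therefore the sum of the terms $\sgn(C)\,z^{|\nu/\mu|/k}D_\mu(H)$ over all $\mu$ and all $C\in\BST(\nu/\mu,k)$ whose positions strictly increase and are at most $p$. After the last step this is the right hand side of \eqref{eq:division}, by Lemma~\ref{lem:beads}(ii).
\end{proof}

Write $(x;q)_{m+1}=(1-x)(1-qx)\cdots(1-q^mx)$ and
\[
s_\nu(1,q,\dots,q^m)\coloneqq D_\nu\bigl(1/(x;q)_{m+1}\bigr).
\]
By the Jacobi--Trudi identity \cite[Theorem~7.16.1]{EC2} this is the principal specialisation of the Schur function, but we only need it as a definition. The case $k=1$ of Lemma~\ref{lem:division} gives the two textbook properties that we use; compare \cite[Proposition~7.19.12]{EC2}.

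\begin{proposition}[R.~Stanley \cite{Stanley72}]\label{prop:stanley}
If $\nu$ has size $d$, then
\[
\sum_{m\ge0}t^m s_\nu(1,q,\dots,q^m)=\frac{f^\nu(q,t)}{(t;q)_{d+1}}.
\]
Moreover, $s_\nu(1,q,\dots,q^m)=0$ if $\ell(\nu)>m+1$.
\end{proposition}

\begin{proof}
By \eqref{eq:firstrow}, $D_\mu(1)=0$ for $\mu\ne\emptyset$. Start with $H=1$ and divide by $1-q^ax$ for $a=m,m-1,\dots,0$, applying Lemma~\ref{lem:division} each time. The resulting tableaux without descents concatenate to some $T\in\SYT(\nu)$. Let $a_i$ be the value of $a$ at which the $i$-th cell is added. Then $s_\nu(1,q,\dots,q^m)$ is the sum of $q^{a_1+\dots+a_d}$ over all $T\in\SYT(\nu)$ and all integer sequences
\[
m=a_0\ge a_1\ge\dots\ge a_d\ge a_{d+1}=0\quad\text{with $a_i>a_{i+1}$ for $i\in\DES(T)$.}
\]
We have $t^mq^{a_1+\dots+a_d}=\prod_{i=0}^d(tq^i)^{a_i-a_{i+1}}$. Summing over each difference $a_i-a_{i+1}$ separately gives the identity.

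If $i+1$ is the first entry of a row of $T$ other than the top row, then $i$ is a descent. So $T$ has at least $\ell(\nu)-1$ descents, and there is no such sequence when $m<\ell(\nu)-1$.
\end{proof}

\section{The final count}\label{sec:count}

Let $\xi$ be a primitive $k$-th root of unity. The product of $1-\xi^ix$ over any $k$ consecutive values of $i$ is $1-x^k$. This lets us apply Lemma~\ref{lem:division} to $s_\nu(1,\xi,\dots,\xi^m)$ with strips of size $k$.

\begin{definition}
Let $m\ge0$, and let $B\in\BST(\nu,k)$ have $N\geq 1$ strips. An \emph{$m$-labelling} of $B$ gives each strip $B^i$ an integer label $a_i\equiv m\pmod k$, such that
\[
\height(B^1)\le a_1\le\dots\le a_N\le m\qquad\text{and}\qquad a_i<a_{i+1}\ \text{ for }i\in\DES(B).
\]
The empty tableau has exactly one $m$-labelling. We write $L_m(B)$ for the number of $m$-labellings of $B$.
\end{definition}

These are semistandard ribbon tableaux in the sense of A.~Lascoux, B.~Leclerc and J.-Y.~Thibon \cite{LLT}, with an additional bound on the first label.

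\begin{proposition}\label{prop:labelled}
If $\nu$ has empty $k$-core, then for all $m\ge0$,
\begin{equation}\label{eq:labelled}
s_\nu(1,\xi,\dots,\xi^m)=\sum_{B\in\BST(\nu,k)}\sgn(B)\,L_m(B).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are $1$ for $\nu=\emptyset$, so let $\nu\ne\emptyset$. We use induction on $m$.

\emph{Suppose that $m<k$.} The only possible label is $m$. Hence $L_m(B)=1$ if $B$ has no descents and $\height(B^1)\le m$, and $L_m(B)=0$ otherwise. In a tableau without descents no strip reaches below $B^1$, so $\height(B^1)=\ell(\nu)-1$. If $\ell(\nu)>m+1$, the right hand side of \eqref{eq:labelled} is therefore zero, and so is the left hand side, by Proposition~\ref{prop:stanley}.

If $\ell(\nu)\le m+1$, the right hand side is $\sum_{B\in\BST_0(\nu,k)}\sgn(B)$. For the left hand side, write
\[
\frac1{(x;\xi)_{m+1}}=\frac{P}{1-x^k},\qquad\text{where}\quad P=\prod_{i=m+1}^{k-1}(1-\xi^ix),
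\]
and apply Lemma~\ref{lem:division} with $H=P$ and $z=1$. The terms with $\mu=\emptyset$ give exactly the required sum. Any other $\mu$ that occurs is non-empty and has empty $k$-core, so it contains a border strip of size $k$. This strip lies in $\nu$, so it has height at most $m$ and meets at least $k-m$ columns. Thus $\mu_1\ge k-m>\deg P$, and $D_\mu(P)=0$ by \eqref{eq:firstrow}.

\emph{Suppose that $m\ge k$.} Now $(x;\xi)_{m+1}=(1-x^k)(x;\xi)_{m-k+1}$, and Lemma~\ref{lem:division} gives
\[
s_\nu(1,\xi,\dots,\xi^m)=\sum_\mu\ \sum_{C\in\BST_0(\nu/\mu,k)}\sgn(C)\,s_\mu(1,\xi,\dots,\xi^{m-k}),
\]
where every $\mu$ that occurs has empty $k$-core. The right hand side of \eqref{eq:labelled} obeys the same recursion. Indeed, in an $m$-labelled tableau the strips with label $m$ form some $C\in\BST_0(\nu/\mu,k)$, and the other strips form an $(m-k)$-labelled tableau of shape $\mu$. Conversely, every such pair concatenates to an $m$-labelled tableau, and the signs multiply. This includes the case $\mu=\emptyset$, because $\height(C^1)<k\le m$.
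\end{proof}

The reduction to the core in the case $m<k$ is in the spirit of the rim hook rule of A.~Bertram, I.~Ciocan-Fontanine and W.~Fulton \cite{BCF}.

\begin{example}
Let $m=2$ in Example~\ref{ex:33}. The first tableau has the single labelling $(2,2,2)$, the second has the single labelling $(0,2,2)$, and the third has none. Accordingly, $s_{33}(1,-1,1)=-2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=n/k$ and fix $B\in\BST(\lambda,k)$. To choose $m$ together with an $m$-labelling of $B$ is to choose the $N+1$ non-negative integers
\[
a_1-\height(B^1),\qquad a_2-a_1,\quad\dots,\quad a_N-a_{N-1},\quad m-a_N,
\]
whose sum is $m-\height(B^1)$. The first of them is arbitrary. The other $N$ are multiples of $k$, subject only to $a_{i+1}-a_i\ge k$ for $i\in\DES(B)$. Hence
\[
\sum_{m\ge0}t^mL_m(B)=\frac{t^{\height(B^1)+k|\DES(B)|}}{(1-t)(1-t^k)^N}=\frac{t^{\stat(B)}}{(t;\xi)_{n+1}}.
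\]
Propositions~\ref{prop:stanley} and~\ref{prop:labelled} now give
\[
f^\lambda(\xi,t)=(t;\xi)_{n+1}\sum_{m\ge0}t^ms_\lambda(1,\xi,\dots,\xi^m)=\sum_{B\in\BST(\lambda,k)}\sgn(B)\,t^{\stat(B)},
\]
and $\sgn(B)$ does not depend on $B$, by Lemma~\ref{lem:sign}.
\end{proof}

\end{document}
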